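\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Quasi-geostrophic singularities]
{Singularities of the supercritical quasi-geostrophic equation are not one-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded weak solution of the supercritical dissipative
quasi-geostrophic equation is smooth wherever it satisfies the scaling
invariant Serrin condition in a single direction. The direction may
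depend on the point and the time in an arbitrary way, and nothing is
assumed across it. As an application, steady states with any positive
H\"older exponent are smooth away from their stagnation points.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the points at which a weak solution of the
two-dimensional dissipative quasi-geostrophic equation can fail to be
smooth. The equation is
\begin{equation}\label{qg}
\theta_t+u\cdot\nabla\theta+\Lambda^\gamma\theta=f,\qquad
u=\nabla^\perp\Lambda^{-1}\theta,\qquad x\in\bR^2,\ t\in(0,T),
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $f$ is a smooth force, the main
case being $f=0$. We work in the whole supercritical range
$0<\gamma<1$.

The equation governs the boundary temperature of a rapidly rotating
stratified fluid. Since the work of Constantin, Majda and Tabak
\cite{CMT} it has also served as a model for vortex stretching.

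The central problem is whether solutions are smooth. Resnick \cite{Re}
constructed global weak solutions. For $\gamma=1$, regularity was
proved by Kiselev, Nazarov and Volberg \cite{KNV} and by Caffarelli and
Vasseur \cite{CV}. The latter proof passes from $L^2$ to $L^\infty$,
from $L^\infty$ to H\"older continuity, and from there to smoothness.
For $\gamma<1$ the first step survives \cite{CW09}, the second is open,
and the third is known for H\"older exponents larger than $1-\gamma$
\cite{CW08}. Dong and Pavlovi\'c \cite{DP1} extended the third step to
the scaling invariant spaces $L^r_tB^{s+2/p}_{p,\infty}$, where
$2\le p,r<\infty$ and
\begin{equation}\label{serrin}
s=1-\gamma+\frac\gamma r .
\end{equation}
Their criterion was later refined in H\"older spaces \cite{DP2}, in
terms of low modes \cite{Dai}, and in Lorentz spaces \cite{XHLW}.
Colombo and Haffter \cite{CH} obtained local $\epsilon$-regularity
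theorems and, for $\gamma$ close to $1$, partial regularity. For a
general divergence free drift the exponent $1-\gamma$ cannot be lowered
\cite{SVZ}. A substantially weaker condition must therefore use the
relation between $u$ and $\theta$.

These criteria all limit the \emph{size} of the oscillations of
$\theta$. They say nothing about the scenario proposed in \cite{CMT},
the formation of a front, since the critical norms of $\theta$ are
large across a thin front. On the other hand, the nonlinear term
vanishes on every function of one linear coordinate.

Here we show that only the \emph{two-dimensional part} of the
oscillations has to be controlled. Suppose that at each point $(x,t)$
of a cylinder there is some unit vector $e$ such that
\begin{equation}\label{intro-h}
\Big|\int\theta(y,t)\,e\cdot\nabla\zeta(y)\,dy\Big|\le M(t)\,\rho^{1+s}
\end{equation}
for all normalized bump functions $\zeta$ on small balls $B_\rho(x)$.
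Suppose also that $M\in L^r$, with $1<r<\infty$ and $s$ given by
\eqref{serrin}. Our main theorem states that $\theta$ is then smooth in
the cylinder. The same holds for $r=\infty$ if $M$ is small.

To require \eqref{intro-h} for \emph{every} $e$ is to require
$\theta\in L^r_tC^s_x$, a space which contains those of \cite{DP1}. We
require it for \emph{one} $e$. This vector may depend on $(x,t)$
without any continuity, and across it $\theta$ is only assumed to be
bounded. No energy inequality is used. It follows, for instance, that
one component of the velocity controls regularity, and that a front
whose level curves form a $C^{1,s}$ foliation cannot collapse.

We prove two further results by the same method. When $\gamma>1/2$ and
flatness is measured in the maximum norm, the direction may depend on
the scale as well. Moreover, for every $\gamma\in(0,1)$, a steady,
traveling or rotating solution with \emph{any} positive H\"older
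exponent is smooth away from the stagnation points of its relative
velocity. For such solutions, the third step of \cite{CV} thus holds on
a dense open set throughout the supercritical range.

This falls short of settling the central problem. All our results are
conditional, and we neither prove global regularity nor construct a
singularity. What we show is that a singularity, if there is one, is
rough in every direction at the critical rate.

The proof writes every frequency interaction in terms of wedge products
$\nabla\theta_k(y)\wedge\nabla\theta_l(z)$ of gradients of
Littlewood--Paley blocks. A wedge product does not depend on the choice
of frame. It can therefore be estimated at each point in the best frame
for that point, and the frame is never differentiated. The resulting
bound is linear in the size of $\theta$. For interactions of two high
frequencies we combine this with the cancellation behind Resnick's weak
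formulation \cite{Re}. We then use a local form of the frequency
localized maximum principle of Wang and Zhang \cite{WZ}.

The idea that geometry depletes the nonlinearity goes back to
\cite{CMT} and, for the Navier--Stokes equations, to Constantin and
Fefferman \cite{CF}. For \eqref{qg} it was pursued by Chae \cite{Ch}
and Ju \cite{Ju}. These works assume that the direction of
$\nabla\theta$, or of the vorticity, is regular. C\'ordoba and
Fefferman \cite{CoF} excluded certain fronts under a bound on the
velocity. The closest results known to us are Yamazaki's criterion
\cite{Ya}, which involves a partial derivative of $\theta$ in a fixed
direction, and Miller's Navier--Stokes criterion \cite{Mi}, where the
direction may vary but must be Lipschitz in space. Regularity along
vector fields is also the theme of Chemin's theory of vortex patches
\cite{Che}. To our knowledge, no earlier criterion for \eqref{qg}
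dispenses with regularity of both the direction and the transversal
profile.

\subsection*{Organization of the paper}
Section \ref{sec-not} fixes the notation and collects three lemmas. The
results are stated in Section \ref{sec-res} and proved in Section
\ref{sec-proofs}. Two of the lemmas are proved in the appendix, Section
\ref{sec-app}.

\section{Notation and preliminaries}\label{sec-not}

\subsection{Notation and spaces}
We assume that $f\in L^\infty((0,T);H^N)$ for every $N$. A
\emph{bounded weak solution} is a function
$\theta\in L^\infty((0,T);L^2\cap L^\infty(\bR^2))$ such that
$\theta_t+\dv(u\theta)+\Lambda^\gamma\theta=f$ in the sense of
distributions. We take $\theta$ weakly continuous in time. Vanishing
viscosity solutions with $L^2$ data belong to this class on time
intervals bounded away from zero; see \cite{CV,CW09}. From now on
$\theta$ is a bounded weak solution.

A \emph{cylinder} is a set $Q=B\times(t_0,t_1)$, where $B$ is an open
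ball and $0\le t_0<t_1\le T<\infty$. We write $Q'\Subset Q$ if
$Q'=B'\times(t_0',t_1)$ with $\overline{B'}\subset B$ and $t_0'>t_0$.
Note that the two cylinders have the same top. We call $\theta$
\emph{smooth in $Q$} if all its spatial derivatives are bounded on
every $Q'\Subset Q$. A point is \emph{regular} if it lies in such a
cylinder, and \emph{singular} otherwise. A \emph{cutoff in $Q$} is a
smooth function $\eta$ on $\bR^2\times[t_0,t_1]$, with $0\le\eta\le1$,
that vanishes outside the closure of some $Q'\Subset Q$.

We set $\jb z=1+|z|$, $v^\perp=(-v_2,v_1)$ and
$v\wedge w=v^\perp\cdot w$. Computing in the basis $(e,e^\perp)$ gives,
for every unit vector $e$,
\begin{equation}\label{wedge}
|v\wedge w|\le |v|\,|e\cdot w|+|e\cdot v|\,|w| .
\end{equation}

Let $\Delta_j=\phi_j*$, $j\ge-1$, be the inhomogeneous
Littlewood--Paley projections. For $j\ge0$ the function $\hat\phi_j$ is
supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, and $\hat\phi_{-1}$ is
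supported in $\{|\xi|\le1\}$. We write $\theta_j=\Delta_j\theta$, and
similarly $u_j$ and $f_j$. For $\sigma\ge0$ we say that
$\theta\in\cC^\sigma(Q)$ if
\[
\sup_{j\ge-1}\ \sup_{Q'}\ 2^{j\sigma}|\theta_j|<\infty
\qquad\text{for every }Q'\Subset Q .
\]
We always have $\theta\in\cC^0(Q)$. For $0<\sigma<1$ the condition
means that $\theta(\cdot,t)$ is locally in $C^\sigma$, uniformly in
time. If it holds for all $\sigma$, then $\theta$ is smooth in $Q$.

Given an integer $m\ge1$ and a unit vector $e$, we define three maximal
functions, in which the time variable is suppressed:
\begin{gather*}
a_k(x)=\sup_y\frac{2^{-k}|\nabla\theta_k(y)|}{\jb{2^k(x-y)}^m},\qquad
b_k(x;e)=\sup_y\frac{2^{-k}|e\cdot\nabla\theta_k(y)|}{\jb{2^k(x-y)}^m},\\
\Gamma_{kl}(x)=\sup_{y,z}
\frac{2^{-k-l}|\nabla\theta_k(y)\wedge\nabla\theta_l(z)|}
{\jb{2^k(x-y)}^m\jb{2^l(x-z)}^m}.
\end{gather*}
They decrease when $m$ increases. Clearly
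$\Gamma_{kl}=\Gamma_{lk}\le a_ka_l$. By \eqref{wedge},
\begin{equation}\label{Gab}
\Gamma_{kl}(x)\le a_k(x)\,b_l(x;e)+b_k(x;e)\,a_l(x)
\qquad\text{for every unit vector }e .
\end{equation}

We fix an integer $n\ge2$. We let $\cT(x,\rho)$ be the set of
$\zeta\in C_0^\infty(B_\rho(x))$ such that
$|\nabla^i\zeta|\le\rho^{-i}$ for $0\le i\le n$.

The constants $c$ and $C$ depend only on $\gamma$ and on exponents such
as $s,m,n$. The constant $K$ may also depend on the norms of $\theta$
and $f$, on bounds already assumed or proved, and on the cylinders and
cutoffs. No constant depends on $j,k,l,x$ or $t$.

\subsection{Preliminaries}

\begin{lemma}\label{lem-loc}
i) If $\theta\in\cC^\sigma(Q)$ and $m\ge\sigma$, then on every
$Q'\Subset Q$
\[
a_k+|u_k|+2^{-k\gamma}|\Lambda^\gamma\theta_k|\le K2^{-k\sigma}.
\]

ii) If $\eta$ is a cutoff in $Q$, then
$\eta\,a_k\le C\sup|\eta\theta_k|+K2^{-k}$.
\end{lemma}

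\begin{proof}
The case $k=-1$ follows from the bound on $\theta$ in
$L^2\cap L^\infty$. Let $k\ge0$. Each of $2^{-k}\nabla\theta_k$, $u_k$
and $2^{-k\gamma}\Lambda^\gamma\theta_k$ is the convolution of
$\theta_k$ with a kernel $2^{2k}\Psi(2^k\cdot)$, where $\Psi$ is a
Schwartz function. Hence the left side in i) is bounded at $x$ by
\[
C\sup_z\,\jb{2^k(x-z)}^{-m}|\theta_k(z)| .
\]
For i), distinguish whether or not $z$ belongs to a ball slightly
larger than $B'$. For ii), use
$\eta(x)|\theta_k(z)|\le|\eta\theta_k|(z)+K|x-z|$.
\end{proof}

For $j\ge4$ put $U_j=\sum_{k\le j-4}u_k$, so that $|U_j|\le Kj$.
Applying $\Delta_j$ to the equation gives
\begin{equation}\label{eqj}
\partial_t\theta_j+U_j\cdot\nabla\theta_j+\Lambda^\gamma\theta_j=f_j-R_j,
\qquad R_j=\Delta_j\dv(u\theta)-U_j\cdot\nabla\theta_j .
\end{equation}
The next two lemmas are local versions of the maximum principle in
\cite{WZ} and of the theorem in \cite{CW08}. They are proved in the
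appendix.

\begin{lemma}\label{lem-max}
Let $\theta\in\cC^\sigma(Q)$ with $\sigma\ge0$, and let $\eta$ be a
cutoff in $Q$. Then for $j\ge4$ and $t\in(t_0,t_1)$,
\[
\|\eta\theta_j(t)\|_{L^\infty}\le
\int_{t_0}^te^{-c2^{j\gamma}(t-\tau)}\|\eta R_j(\tau)\|_{L^\infty}\,d\tau
+K2^{-j(\sigma+\gamma/2)} .
\]
\end{lemma}

\begin{lemma}\label{lem-cw}
If $\theta\in\cC^\sigma(Q)$ for some $\sigma>1-\gamma$, then $\theta$
is smooth in $Q$.
\end{lemma}

\section{Formulation of results}\label{sec-res}

We begin with two propositions, on which all three theorems rest. The
first bounds the remainder in \eqref{eqj} by wedge products, apart from
a harmless contribution of the lowest frequency.

\begin{proposition}\label{prop-null}
Let $m\ge1$ and $j\ge4$. Then $R_j=R_j'+\Delta_j\dv F_j$, where
$\|F_j(t)\|_{L^1}\le K$ and
\begin{align}
|R_j'|&\le C\sum_{|l-j|\le5}\ \sum_{k\le j+5}2^k\Gamma_{kl}
+K\sum_{|l-j|\le2}a_l,\label{Rlow}\\
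|F_j|&\le C\sum_{k,l\ge j+4,\ |k-l|\le2}\Gamma_{kl}.\label{Rhigh}
\end{align}
\end{proposition}

The second is the regularity criterion in its Littlewood--Paley form.

\begin{proposition}\label{prop-crit}
Let $1<r\le\infty$, let $s$ be given by \eqref{serrin}, and let
$m\ge1$. There is $\epsilon_0=\epsilon_0(\gamma,r,m)>0$ with the
following property. Let $M\in L^r(t_0,t_1)$. Suppose that for almost
every $t\in(t_0,t_1)$ and every $x\in B$ there is a unit vector $e$
such that
\begin{equation}\label{bk}
b_k(x,t;e)\le M(t)2^{-ks}+K2^{-k}\qquad\text{for all }k\ge-1 .
\end{equation}
If $r<\infty$, or if $r=\infty$ and $\|M\|_{L^\infty}\le\epsilon_0$,
then $\theta$ is smooth in $Q$.
\end{proposition}

We now state the main result.

\begin{theorem}\label{thm-main}
Let $\gamma\in(0,1)$, $1<r\le\infty$ and $s=1-\gamma+\gamma/r$. Let
$\theta$ be a bounded weak solution of \eqref{qg}, let
$Q=B\times(t_0,t_1)$ be a cylinder, and let $\rho_0>0$ and
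$M\in L^r(t_0,t_1)$. Suppose that for almost every $t\in(t_0,t_1)$ and
every $x\in B$ there is a unit vector $e=e(x,t)$ such that
\begin{equation}\label{H}
\Big|\int\theta(y,t)\,e\cdot\nabla\zeta(y)\,dy\Big|\le M(t)\rho^{1+s}
\qquad\text{for all }\rho\le\rho_0,\ \zeta\in\cT(x,\rho).
\end{equation}
If $r=\infty$, suppose in addition that
$\|M\|_{L^\infty}\le\epsilon$, where $\epsilon>0$ depends only on
$\gamma$ and $n$. Then $\theta$ is smooth in $Q$.
\end{theorem}

\begin{remark}
Condition \eqref{H} holds near every regular point, so the theorem
characterizes the regular points. It holds with $M=0$ for any bounded
function of one linear coordinate. It also holds, for every $e$, with
$M=\pi[\theta(t)]_{C^s}$. Since $B^{s+2/p}_{p,\infty}\subset C^s$, the
theorem contains the criterion of \cite{DP1} for bounded solutions, and
localizes it.

The estimates in the proof are invariant under translations of $B$.
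Thus, if \eqref{H} holds for all $x\in\bR^2$, then $\nabla\theta$ is
bounded on $\bR^2\times(t_0',t_1)$ for every $t_0'>t_0$, and a
classical solution cannot blow up at time $t_1$.
\end{remark}

\begin{corollary}\label{cor}
Let $1<r<\infty$ and let $s$ be given by \eqref{serrin}. Each of the
following conditions implies that $\theta$ is smooth in $Q$.
\begin{enumerate}
\item[(a)] One Cartesian component of $u$ belongs to
$L^r((t_0,t_1);C^s(\bR^2))$.
\item[(b)] In $Q$ we have $\theta(x,t)=P(\Phi(x,t),t)+h(x,t)$, where
$P$ is any bounded Borel function, $|\nabla\Phi|\ge1$, and
$[\nabla\Phi(t)]_{C^s(B)}+[h(t)]_{C^s(B)}\in L^r(t_0,t_1)$.
\end{enumerate}
\end{corollary}

In the next theorem a different direction may be used for every ball.

\begin{theorem}\label{thm-flat}
Let $s>1-\gamma$ and $M>0$. Suppose that for almost every
$t\in(t_0,t_1)$ and every ball $B_\rho(x)\subset B$ there are a unit
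vector $e$ and a bounded Borel function $P$ on $\bR$ such that
\[
|\theta(y,t)-P(e^\perp\cdot y)|\le M\rho^s
\qquad\text{for almost every }y\in B_\rho(x).
\]
Then $\theta\in\cC^\sigma(Q)$ for every $\sigma<\gamma$. If
$\gamma>1/2$, then $\theta$ is smooth in $Q$.
\end{theorem}

In the last theorem the good direction is supplied by the equation
itself.

\begin{theorem}\label{thm-steady}
Let $\gamma\in(0,1)$ and $\delta>0$, and let $V$ be a smooth vector
field on $\overline Q$. Suppose that
\[
\theta\in L^\infty((t_0,t_1);C^\delta(B)),\qquad
\theta_t+V\cdot\nabla\theta\in L^\infty(Q).
\]
Then $u$ is continuous in $Q$, and every singular point in $Q$ lies on
the boundary of the set $\{u=V\}$. In particular, the singular set is
nowhere dense in $Q$.
\end{theorem}

The condition on $\theta_t+V\cdot\nabla\theta$ holds for steady
solutions ($V=0$), traveling solutions ($V$ constant) and rotating
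solutions ($V=\Omega x^\perp$). It also holds, with $V=0$, for any
solution that is Lipschitz in time.

\section{Proofs of the commutator estimate and of regularity}\label{sec-proofs}

\subsection{Proof of Proposition \ref{prop-null}}
For $k\ge0$ we have $u_k=G_k*\nabla^\perp\theta_k$, where
$G_k=2^kG(2^k\cdot)$ and $G$ is a \emph{scalar} Schwartz function.
Therefore
\[
u_k(y)\cdot\nabla\theta_l(z)
=\int G_k(y-w)\,\nabla\theta_k(w)\wedge\nabla\theta_l(z)\,dw .
\]
We use $\jb{2^k(x-w)}\le\jb{2^k(x-y)}\jb{2^k(y-w)}$ together with
\[
\int\big(2^k|G_k(w)|+|\nabla G_k(w)|\big)\jb{2^kw}^m\,dw\le C .
\]
Writing $W=\jb{2^k(x-y)}^m\jb{2^l(x-z)}^m$, we obtain
\begin{align}
|u_k(y)\cdot\nabla\theta_l(z)|&\le C2^l\,\Gamma_{kl}(x)\,W,\label{pt1}\\
|(u_k(y)-u_k(x))\cdot\nabla\theta_l(z)|
&\le C2^{k+l}|x-y|\,\Gamma_{kl}(x)\,W .\label{pt2}
\end{align}
For \eqref{pt2} we have differentiated $G_k$ along the segment from $x$
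to $y$.

Since $u,\theta\in L^2$, we may expand $\Delta_j\dv(u\theta)$ as the
sum of the terms $\Delta_j(u_k\cdot\nabla\theta_l)$. We divide the
pairs $(k,l)$ into three groups.

\subsubsection{The case $k\le j-4$}
Only $|l-j|\le2$ contributes. Together with $-U_j\cdot\nabla\theta_j$,
these terms add up to
\[
\sum_{k\le j-4}\ \sum_{|l-j|\le2}
\int\phi_j(x-y)\,(u_k(y)-u_k(x))\cdot\nabla\theta_l(y)\,dy .
\]
By \eqref{pt2}, a term with $k\ge0$ is at most $C2^k\Gamma_{kl}(x)$. A
term with $k=-1$ is at most $Ka_l(x)$, because
$\|\nabla u_{-1}\|_{L^\infty}\le C\|\theta\|_{L^2}$.

\subsubsection{The case $k\ge j-3$ and $\min(k,l)\le j+3$}
Only $\max(k,l)\le j+5$ contributes. By \eqref{pt1},
\[
|\Delta_j(u_k\cdot\nabla\theta_l)(x)|\le C2^l\Gamma_{kl}(x).
\]
Here $|k-j|\le5$, so this has the form \eqref{Rlow} with $k$ and $l$
exchanged. We let $R_j'$ be the sum of the first two groups.

\subsubsection{The case $\min(k,l)\ge j+4$}
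Only $|k-l|\le2$ contributes, and the set of such pairs is symmetric in
$k$ and $l$. The function
$u_k\cdot\nabla\theta_l+u_l\cdot\nabla\theta_k$ is obtained by applying
to $\nabla\theta_k\wedge\nabla\theta_l$ the bilinear multiplier
\[
\frac1{|\xi|}-\frac1{|\xi'|}
=(\xi+\xi')\cdot\frac{\xi'-\xi}{|\xi|\,|\xi'|\,(|\xi|+|\xi'|)} .
\]
The last quotient is smooth and homogeneous of degree $-2$ in the
region $\xi,\xi'\ne0$. After localizing it to
$|\xi|\sim|\xi'|\sim2^k$, we find
\begin{gather*}
\tfrac12(u_k\cdot\nabla\theta_l+u_l\cdot\nabla\theta_k)=\dv F_{kl},\\
F_{kl}(x)=\iint H_{kl}(x-y,x-z)\,
\nabla\theta_k(y)\wedge\nabla\theta_l(z)\,dy\,dz,
\end{gather*}
where $|H_{kl}(y,z)|\le C2^{2k}\jb{2^ky}^{-m-3}\jb{2^kz}^{-m-3}$. Thus
\[
|F_{kl}|\le C\Gamma_{kl},\qquad
\|F_{kl}\|_{L^1}\le C\|\theta_k\|_{L^2}\|\theta_l\|_{L^2}.
\]
The sum $F_j$ of these functions satisfies \eqref{Rhigh} and
$\|F_j\|_{L^1}\le C\|\theta\|_{L^2}^2$. The proposition is proved.

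We record a consequence of the $L^1$ bound. If $x\in B'$ and
$\overline{B'}\subset B''$, then for every $N$
\begin{equation}\label{tail}
|\Delta_j\dv F_j(x)|\le\int_{B''}|\nabla\phi_j(x-y)|\,|F_j(y)|\,dy
+K2^{-jN}.
\end{equation}

\subsection{Proof of Proposition \ref{prop-crit}}
When $r<\infty$ we can cover $(t_0,t_1)$ by finitely many overlapping
intervals on which $M$ has small norm. So in all cases we may assume
$\|M\|_{L^r}\le\epsilon_0$. Note that $0<s<1$.

Put $\sigma_*=1-\gamma/2$. We shall prove that if $0\le\sigma<\sigma_*$
and $\theta\in\cC^\sigma(Q)$, then
\begin{equation}\label{gain}
\theta\in\cC^{\sigma'}(Q),\qquad\sigma'=\min(\sigma+\gamma/2,\sigma_*).
\end{equation}
Starting from $\sigma=0$, we reach $\sigma_*>1-\gamma$ after finitely
many steps, and Lemma \ref{lem-cw} then completes the proof.

Let $\eta$ be a cutoff in $Q$, supported in the closure of $Q'$, and
choose $Q''$ with $Q'\Subset Q''\Subset Q$. Put
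$A_k=\sup|\eta\theta_k|$. These numbers are bounded uniformly in $k$.
By Lemma \ref{lem-loc}, on $Q''$ we have
\begin{equation}\label{aA}
a_k\le K2^{-k\sigma},\qquad \eta\,a_k\le CA_k+K2^{-k}.
\end{equation}
By \eqref{Gab} and \eqref{bk}, for almost every $t$ we have on $B$
\begin{equation}\label{Glin}
\Gamma_{kl}\le M\big(2^{-ls}a_k+2^{-ks}a_l\big)
+K\big(2^{-l}a_k+2^{-k}a_l\big).
\end{equation}
The direction $e$ no longer appears in this inequality. This is why it
needs no regularity.

\subsubsection{Estimate of the remainder}
Define $c_i=2^i$ for $i\le0$ and $c_i=2^{-is}$ for $i>0$. We claim that
for $j\ge4$ and almost every $t$,
\begin{equation}\label{Rlin}
\|\eta R_j(t)\|_{L^\infty}\le CM(t)2^{j(1-s)}
\Big(\sum_kc_{k-j}A_k+Kj2^{-j}\Big)+Kj2^{-j\sigma}.
\end{equation}

Insert \eqref{Glin} into \eqref{Rlow}. By the second bound in
\eqref{aA} and $s<1$, the terms that contain $M$ contribute to
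$\eta|R_j'|$ at most
\[
CM2^{-js}\sum_{k\le j+5}2^k(A_k+K2^{-k})
+CM2^{j(1-s)}\sum_{|l-j|\le5}(A_l+K2^{-l}).
\]
By the first bound in \eqref{aA} and $\sigma<1$, the other terms
contribute at most $Kj2^{-j\sigma}$. Both expressions are bounded by
the right side of \eqref{Rlin}.

For $y\in B''$, \eqref{aA} gives
$\eta(x)a_k(y)\le CA_k+K2^{-k}+K|x-y|$. Hence by \eqref{Rhigh} and
\eqref{Glin},
\[
\eta(x)|F_j(y)|\le CM\sum_{k\ge j}2^{-ks}\big(A_k+K2^{-j}+K|x-y|\big)
+K2^{-j(1+\sigma)} .
\]
The series converges since $s>0$. Inserting this into \eqref{tail}, we
obtain \eqref{Rlin}.

\subsubsection{Absorption}
By \eqref{serrin} we have $1-s=\gamma(1-1/r)$. H\"older's inequality
therefore gives
\[
2^{j(1-s)}\int_{t_0}^te^{-c2^{j\gamma}(t-\tau)}M(\tau)\,d\tau
\le C\|M\|_{L^r}\le C\epsilon_0 .
\]
Lemma \ref{lem-max} and \eqref{Rlin} now yield
\begin{equation}\label{Aj}
A_j\le C\epsilon_0\sum_kc_{k-j}A_k+K2^{-j\sigma'} .
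\end{equation}
After increasing $K$, this holds for $j<4$ as well.

Fix a positive integer $J$, and set
\[
\mu_j=2^{\sigma'\min(j,J)},\qquad S_J=\sup_j\mu_jA_j .
\]
The number $S_J$ is finite. We have $\mu_j/\mu_k\le2^{(j-k)\sigma_*}$
for $k\le j$, and $\mu_j/\mu_k\le1$ for $k\ge j$. Since $\sigma_*<1$
and $s>0$, it follows that $\sum_kc_{k-j}\mu_j/\mu_k\le C$, with $C$
independent of $j$, $J$ and $\sigma$. So \eqref{Aj} implies
\[
S_J\le C\epsilon_0S_J+K .
\]
Choose $\epsilon_0$ so that $C\epsilon_0\le1/2$, and let $J\to\infty$.
We get $A_j\le K2^{-j\sigma'}$. As $\eta$ was arbitrary, \eqref{gain}
follows.

\subsection{Proof of Theorem \ref{thm-main}}
We verify \eqref{bk} with $m=n+2$ and with $M$ replaced by $CM$. The
case $k=-1$ is trivial. Fix $x$, $t$ and $e$ as in \eqref{H}, and let
$k\ge0$ and $y\in\bR^2$. Put
\[
\lambda=\jb{2^k(x-y)},\qquad d=2^{-k}\lambda,\qquad d_i=2^{i+2}d .
\]
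Using a dyadic partition of unity centered at $x$, write
$\phi_k(y-\cdot)=\sum_{i\ge0}\zeta_i$. Here $\zeta_0$ is supported in
$B_{d_0}(x)$, and $\zeta_i$ is supported in
$\{z:2^id<|z-x|<d_i\}$ for $i\ge1$. On the latter set
$2^k|z-y|\ge2^{i-1}$. Hence, for all $i\ge0$ and $p\le n$,
\[
|\nabla^p\zeta_i|\le C2^{k(2+p)}2^{-i(n+3)} .
\]
Since $2^kd_i\ge1$, the function $\zeta_i$ is an element of
$\cT(x,d_i)$ multiplied by a constant no larger than
$C2^{2k}(2^kd_i)^n2^{-i(n+3)}$.

For $\zeta\in\cT(x,d_i)$, the integral in \eqref{H} is at most
$Md_i^{1+s}$ if $d_i\le\rho_0$. If $d_i>\rho_0$, it is at most
$\pi\|\theta\|_{L^\infty}d_i\le Kd_i^2$. Using
$2^kd_i=2^{i+2}\lambda$ and summing over $i$, we obtain
\[
|e\cdot\nabla\theta_k(y)|
\le\sum_{i\ge0}\Big|\int\theta\,e\cdot\nabla\zeta_i\Big|
\le\big(CM2^{k(1-s)}+K\big)\lambda^{n+2}.
\]
This is \eqref{bk}, and Proposition \ref{prop-crit} applies.

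\subsection{Proof of Corollary \ref{cor}}
(a) We may assume that the component is
$v=\partial_{x_1}\Lambda^{-1}\theta$. Take $e=(1,0)$. For
$\zeta\in\cT(x,\rho)$ we have $\int\Lambda\zeta=0$ and
$|\Lambda\zeta(y)|\le C\rho^{-1}\jb{(y-x)/\rho}^{-3}$. Since $s<1$,
\[
\Big|\int\theta\,\partial_{x_1}\zeta\Big|
=\Big|\int(v-v(x))\Lambda\zeta\Big|\le C[v]_{C^s}\rho^{1+s}.
\]

(b) Let $\overline{B'}\subset B$, let $x\in B'$, and let $\rho_0$ be
the distance from $B'$ to $\partial B$. Set
\[
X(y)=\frac{\nabla^\perp\Phi(y)}{|\nabla\Phi(x)|},\qquad e=X(x).
\]
The field $P(\Phi)X$ is divergence free, because it is a constant
multiple of $\nabla^\perp(\widetilde P(\Phi))$, where $\widetilde P$ is
a primitive of $P$. Thus, for $\rho\le\rho_0$ and
$\zeta\in\cT(x,\rho)$,
\begin{align*}
\Big|\int\theta\,e\cdot\nabla\zeta\Big|
&=\Big|\int P(\Phi)(e-X)\cdot\nabla\zeta
+\int(h-h(x))\,e\cdot\nabla\zeta\Big|\\
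&\le\pi\big(\sup|P|\,[\nabla\Phi]_{C^s}+[h]_{C^s}\big)\rho^{1+s}.
\end{align*}
In both cases Theorem \ref{thm-main} gives the conclusion.

\subsection{Proof of Theorem \ref{thm-flat}}
We may assume $s<1$. Take $m=2$, and suppose that
$\theta\in\cC^\sigma(Q)$ with $0\le\sigma<\gamma$. Let $(x,t)$ belong
to some $Q'\Subset Q$, where $t$ is a time at which the hypothesis
holds. For $\zeta\in C_0^\infty(B_\rho(x))$, write
$D(\zeta)=-\int\theta\nabla\zeta$. We claim that for every $\rho>0$ and
all $\zeta,\zeta'\in C_0^\infty(B_\rho(x))$,
\begin{equation}\label{DD}
|D(\zeta)\wedge D(\zeta')|\le K\rho^{s+\sigma}
\|\nabla\zeta\|_{L^1}\|\nabla\zeta'\|_{L^1}.
\end{equation}
If $\rho$ is bounded below, this follows from the boundedness of
$\theta$. If $\rho$ is small, let $e$ be the direction associated with
$B_\rho(x)$. Then
\[
|e\cdot D(\zeta)|\le M\rho^s\|\nabla\zeta\|_{L^1},\qquad
|D(\zeta)|\le K\rho^\sigma\|\nabla\zeta\|_{L^1},
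\]
and the same bounds hold for $\zeta'$. So \eqref{DD} follows from
\eqref{wedge}.

Now let $k\le l$ and $y,z\in\bR^2$. Write
$\phi_k(y-\cdot)=\sum_{i\ge0}\zeta_i$, where $\zeta_i$ is supported in
$B_{2^{i-k}}(y)$ and $\|\nabla\zeta_i\|_{L^1}\le C2^{k-3i}$. Decompose
$\phi_l(z-\cdot)=\sum_{i'\ge0}\zeta'_{i'}$ in the same way. Both
$\zeta_i$ and $\zeta'_{i'}$ are supported in the ball centered at $x$
of radius
\[
2^{i+i'+1-k}\jb{2^k(x-y)}\jb{2^l(x-z)} .
\]
Summing \eqref{DD} over $i$ and $i'$, and using $s+\sigma<2$, we obtain
\[
\Gamma_{kl}\le K2^{-\min(k,l)(s+\sigma)}\qquad\text{on }Q' .
\]
This holds for every $Q'\Subset Q$. Proposition \ref{prop-null} and
\eqref{tail} then give
\[
|R_j|\le Kj\max\big(1,2^{j(1-s-\sigma)}\big)
\qquad\text{on every }Q'\Subset Q .
\]
By Lemma \ref{lem-max}, $\theta\in\cC^{\sigma'}(Q)$ whenever
\[
\sigma'<\min\big(\gamma,\ \sigma+(s+\gamma-1),\ \sigma+\gamma/2\big).
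\]
Since $s+\gamma-1>0$, every exponent below $\gamma$ is reached after
finitely many steps. If $\gamma>1/2$, some such exponent exceeds
$1-\gamma$, and Lemma \ref{lem-cw} shows that $\theta$ is smooth.

\subsection{Proof of Theorem \ref{thm-steady}}
We may assume $\delta<\gamma$. We have $\theta\in\cC^\delta(Q)$. By
Lemma \ref{lem-loc}, the series $u=\sum u_k$ converges locally
uniformly in $Q$. Each $u_k$ is continuous, and hence so is $u$.

Suppose first that $u=V$ in some cylinder. For $k\ge0$, the block
$\theta_k$ is the convolution of $u$ with a kernel
$2^{2k}\Psi(2^k\cdot)$, where $\Psi$ is a Schwartz function with all
moments zero. Since $V$ is smooth and $u\in L^\infty_tL^2_x$, it
follows that $\theta\in\cC^\sigma$ in this cylinder for every $\sigma$.
So the interior points of $\{u=V\}$ are regular.

It remains to treat a point at which $u\ne V$. After shrinking $Q$ we
may assume that $|u-V|$ is bounded below on $Q$ by a positive constant.
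Put
\[
e(x,t)=\frac{u(x,t)-V(x,t)}{|u(x,t)-V(x,t)|}.
\]
Let $(\mathrm P_s)$ be the following statement: there is an $m$ such
that, on every $Q'\Subset Q$ and for almost every $t$,
\[
b_k(x,t;e(x,t))\le K2^{-ks}\qquad\text{for all }k .
\]
Since $b_k\le a_k$, the statement $(\mathrm P_\delta)$ is true. We
shall show that for $\delta\le s<1$,
\begin{equation}\label{Ps}
(\mathrm P_s)\ \Longrightarrow\ (\mathrm P_{s'}),\qquad
s'=\min(s+\delta,\,1-\gamma+\delta).
\end{equation}
After finitely many steps this gives $(\mathrm P_{1-\gamma+\delta})$.
Proposition \ref{prop-crit}, with $r=\gamma/\delta$ and $M$ constant,
then shows that $\theta$ is smooth in every $Q'\Subset Q$.

\subsubsection{The derivative along the mollified flow}
Assume $(\mathrm P_s)$ and fix $Q'\Subset Q''\Subset Q$. By
\eqref{Gab} and Lemma \ref{lem-loc},
\begin{equation}\label{Gst}
\Gamma_{kl}\le K\big(2^{-k\delta-ls}+2^{-ks-l\delta}\big)
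\end{equation}
on every subcylinder of $Q$ of this kind. Proposition \ref{prop-null}
and \eqref{tail} therefore give $|R_j|\le K2^{j(1-s-\delta)}+K$ on
$Q''$.

We also have $|(\partial_t+V\cdot\nabla)\theta_j|\le K$ on $Q''$. To
see this, take $\chi\in C_0^\infty(B)$ equal to $1$ near
$\overline{B''}$, and extend $V$ smoothly with compact support in $x$.
The function $(\partial_t+V\cdot\nabla)(\chi\theta)$ is bounded by
hypothesis. The commutators $[\Delta_j,V\cdot\nabla]$ are uniformly
bounded on $L^\infty$. Finally, the first derivatives of
$\Delta_j((1-\chi)\theta)$ in $x$ and $t$ are uniformly bounded on
$Q''$, because $\theta\in L^\infty_tL^2_x$ and
$\theta_t\in L^\infty_tH^{-1}_x$.

By Lemma \ref{lem-loc},
$|\Lambda^\gamma\theta_j|\le K2^{j(\gamma-\delta)}$ on $Q''$. Hence
\eqref{eqj} yields, for $j\ge4$,
\begin{equation}\label{along}
|(U_j-V)\cdot\nabla\theta_j|\le K2^{j(1-s')}\qquad\text{on }Q''.
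\end{equation}

\subsubsection{Freezing the direction}
Let $(x,t)\in Q'$ and $y\in B''$, and put $\lambda=\jb{2^j(x-y)}$. We
decompose
\begin{align*}
u(x)-V(x)={}&\big(U_j(y)-V(y)\big)+\big(V(y)-V(x)\big)\\
&+\sum_{k\le j-4}\big(u_k(x)-u_k(y)\big)+\sum_{k\ge j-3}u_k(x),
\end{align*}
and take the scalar product with $\nabla\theta_j(y)$. The first term is
estimated by \eqref{along}. The second term and the term $k=-1$ each
contribute at most $K2^j|x-y|\le K\lambda$. By \eqref{pt2}, \eqref{pt1}
and \eqref{Gst}, the remaining terms contribute at most
\[
C\lambda^{2m+1}\Big(\sum_{0\le k\le j-4}2^k\Gamma_{kj}(x)
+2^j\sum_{k\ge j-3}\Gamma_{kj}(x)\Big)
\le K2^{j(1-s-\delta)}\lambda^{2m+1}.
\]
Since $|u-V|$ is bounded below, we conclude that
\[
|e(x,t)\cdot\nabla\theta_j(y,t)|\le K2^{j(1-s')}\lambda^{2m+1}.
\]
For $y\notin B''$ the same bound holds, because then
$|\nabla\theta_j(y)|\le K2^j\le K\lambda$. The indices $j<4$ are
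trivial. Thus $(\mathrm P_{s'})$ holds with $2m+1$ in place of $m$.
This proves \eqref{Ps}, and with it the theorem.

\section{Appendix}\label{sec-app}

We first prove Lemma \ref{lem-max}. Recall that
\[
\Lambda^\gamma g(x)=c_\gamma\int\frac{g(x)-g(y)}{|x-y|^{2+\gamma}}\,dy .
\]
By \eqref{eqj}, the function $g=\eta\theta_j$ satisfies
\[
g_t+U_j\cdot\nabla g+\Lambda^\gamma g=-\eta R_j+E,
\]
where
\[
E=\eta f_j+(\eta_t+U_j\cdot\nabla\eta)\theta_j
+c_\gamma\int\frac{(\eta(x)-\eta(y))\,\theta_j(y)}{|x-y|^{2+\gamma}}\,dy .
\]
On the support of $\eta$ we have $|E|\le Kj2^{-j\sigma}$. This is clear
for the first two terms. In the integral, separate $y$ near $x$ from
$y$ far from $x$ by a fixed smooth cutoff. In the near part the kernel
is bounded by $K|x-y|^{-1-\gamma}$, which is locally integrable, and
$|\theta_j|\le K2^{-j\sigma}$. In the far part $\theta_j$ is integrated
against a smooth function whose derivatives are all integrable. This
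part is therefore $O(2^{-jN})$ for every $N$.

Fix a Schwartz function $\varphi\ge0$ with $\int\varphi=1$ and with
$\hat\varphi$ supported in $\{|\xi|\le1/4\}$. Put
$\varphi_j=2^{2j}\varphi(2^j\cdot)$. Then
$|z|^{-2-\gamma}\ge c2^{j\gamma}\varphi_j(z)$. So at a point $x$ where
$g(\cdot,t)$ attains its maximum,
\[
\Lambda^\gamma g(x)\ge c2^{j\gamma}\big(g(x)-\varphi_j*g(x)\big).
\]
Since $\varphi_j*\theta_j=0$, for $x$ in the support of $\eta$ we have
\[
|\varphi_j*g(x)|
=\Big|\int\varphi_j(x-y)(\eta(y)-\eta(x))\theta_j(y)\,dy\Big|
\le K2^{-j(1+\sigma)} .
\]
The same argument applies to $-g$.

The map $t\mapsto\theta_j(t)$ is Lipschitz with values in a space of
band-limited $L^2$ functions. It is therefore differentiable for almost
every $t$, uniformly in $x$. The function $h(t)=\|g(t)\|_{L^\infty}$ is
Lipschitz as well. At almost every $t$ with $h(t)>0$, its derivative
equals $\partial_t|g|$ at a maximum point of $|g|$, and there
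$\nabla g=0$. Consequently, for almost every $t$,
\[
h'\le-c2^{j\gamma}h+\|\eta R_j\|_{L^\infty}+Kj2^{-j\sigma}.
\]
Since $h(t_0)=0$ and $j2^{-j\gamma}\le K2^{-j\gamma/2}$, Gronwall's
inequality proves Lemma \ref{lem-max}.

We turn to Lemma \ref{lem-cw}. Let $\theta\in\cC^\sigma(Q)$ with
$\sigma>1-\gamma$, and take $m\ge\sigma$. By Lemma \ref{lem-loc},
$\Gamma_{kl}\le a_ka_l\le K2^{-(k+l)\sigma}$ on every $Q'\Subset Q$.
Proposition \ref{prop-null} and \eqref{tail} give
\[
|R_j|\le Kj\,2^{-j\sigma}\max\big(1,2^{j(1-\sigma)}\big)
\qquad\text{on every }Q'\Subset Q .
\]
Lemma \ref{lem-max} then shows that $\theta\in\cC^{\sigma+\kappa}(Q)$,
where $\kappa=\frac12\min(\gamma,\sigma+\gamma-1)$. The gain $\kappa$
is positive and does not decrease as $\sigma$ increases. By iteration,
$\theta\in\cC^\sigma(Q)$ for every $\sigma$, so $\theta$ is smooth in
$Q$.

\begin{thebibliography}{99}

\bibitem{CV} L. Caffarelli and A. Vasseur, Drift diffusion equations
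with fractional diffusion and the quasi-geostrophic equation,
\emph{Ann. of Math.} 171 (2010), 1903--1930.

\bibitem{Ch} D. Chae, On the regularity conditions for the dissipative
quasi-geostrophic equations, \emph{SIAM J. Math. Anal.} 37 (2006),
1649--1656.

\bibitem{Che} J.-Y. Chemin, \emph{Perfect incompressible fluids},
Oxford University Press, 1998.

\bibitem{CH} M. Colombo and S. Haffter, Estimate on the dimension of
the singular set of the supercritical surface quasigeostrophic
equation, arXiv:2012.12006.

\bibitem{CF} P. Constantin and C. Fefferman, Direction of vorticity and
the problem of global regularity for the Navier--Stokes equations,
\emph{Indiana Univ. Math. J.} 42 (1993), 775--789.

\bibitem{CMT} P. Constantin, A. Majda and E. Tabak, Formation of strong
fronts in the 2-D quasigeostrophic thermal active scalar,
\emph{Nonlinearity} 7 (1994), 1495--1533.

\bibitem{CW08} P. Constantin and J. Wu, Regularity of H\"older
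continuous solutions of the supercritical quasi-geostrophic equation,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008),
1103--1110.

\bibitem{CW09} P. Constantin and J. Wu, H\"older continuity of
solutions of supercritical dissipative hydrodynamic transport
equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26
(2009), 159--180.

\bibitem{CoF} D. C\'ordoba and C. Fefferman, Growth of solutions for QG
and 2D Euler equations, \emph{J. Amer. Math. Soc.} 15 (2002), 665--670.

\bibitem{Dai} M. Dai, Regularity criterion and energy conservation for
the supercritical quasi-geostrophic equation, arXiv:1505.02293.

\bibitem{DP1} H. Dong and N. Pavlovi\'c, A regularity criterion for the
dissipative quasi-geostrophic equations, \emph{Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire} 26 (2009), 1607--1619.

\bibitem{DP2} H. Dong and N. Pavlovi\'c, Regularity criteria for the
dissipative quasi-geostrophic equations in H\"older spaces,
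\emph{Comm. Math. Phys.} 290 (2009), 801--812.

\bibitem{Ju} N. Ju, Geometric constrains for global regularity of 2D
quasi-geostrophic flows, \emph{J. Differential Equations} 226 (2006),
54--79.

\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, Global
well-posedness for the critical 2D dissipative quasi-geostrophic
equation, \emph{Invent. Math.} 167 (2007), 445--453.

\bibitem{Mi} E. Miller, A locally anisotropic regularity criterion for
the Navier--Stokes equation in terms of vorticity, \emph{Proc. Amer.
Math. Soc. Ser. B} 8 (2021), 60--74.

\bibitem{Re} S. Resnick, \emph{Dynamical problems in nonlinear
advective partial differential equations}, Ph.D. thesis, University of
Chicago, 1995.

\bibitem{SVZ} L. Silvestre, V. Vicol and A. Zlato\v s, On the loss of
continuity for super-critical drift-diffusion equations, \emph{Arch.
Ration. Mech. Anal.} 207 (2013), 845--877.

\bibitem{WZ} H. Wang and Z. Zhang, A frequency localized maximum
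principle applied to the 2D quasi-geostrophic equation, \emph{Comm.
Math. Phys.} 301 (2011), 105--129.

\bibitem{XHLW} Y. Xu, L. K. Ha, H. Li and Z. Wang, New regularity
criteria for Navier--Stokes and SQG equations in critical spaces,
arXiv:2403.12383.

\bibitem{Ya} K. Yamazaki, On the regularity criteria of a surface
quasi-geostrophic equation, \emph{Nonlinear Anal.} 75 (2012),
4950--4956.

\end{thebibliography}

\end{document}
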